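# Prior Mass Suffices for Variational Deep Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep Gaussian processes are commonly fitted by maximising an evidence lower bound over a sparse Gaussian family that factorises across layers. Their contraction theory concerns exact posteriors, for conditioned priors or tempered likelihoods. We develop a frequentist theory for the variational method in random design regression. The likelihood is not tempered, paths are not truncated during fitting, and the lengthscales, amplitudes, inducing inputs and noise variance are all learned. The number of inducing points is selected by charging any fixed positive price for each of them. Our main result is that, in an architecture of polylogarithmic size, the prior mass condition for an exact deep Gaussian process implies contraction of the variational posterior at the same rate, up to logarithmic factors, for every regression function and design. Over compositional classes, a fixed architecture is enough for near-minimax adaptation. For these classes we also determine how many inducing points are necessary, and show that the variational predictive variance matches the true error up to logarithmic factors, outside an exponentially small set of functions.

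## 1. Introduction

A deep Gaussian process (deepGP) is a composition of independent Gaussian processes [8]. Such priors can represent compositional structure, for which a single Gaussian process is provably suboptimal [12]. We first recall what is known about their posteriors and about the approximations used to compute them.

*Exact posteriors.* Finocchio and Schmidt-Hieber [9] obtain near-minimax rates over the compositional classes of [18], with a prior on composition graphs and with paths conditioned to be smooth; see also [2]. Castillo and Randrianarisoa [7] remove both devices by letting random lengthscales select variables and smoothness together. They work with tempered posteriors, which contract under a prior mass condition alone [5], or with a prior on the noise variance that has the same effect. The general theory for the untempered likelihood [11] also asks for sieves, which are hard to build for compositions. The questions left open in [7] include untempered contraction under prior mass alone, guarantees for variational algorithms, and uncertainty quantification.

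*Variational approximations.* A standard algorithm for deepGPs is the doubly stochastic method of Salimbeni and Deisenroth [17], which gives every process an inducing point approximation [19]. For a single Gaussian process, the number of inducing variables needed is studied in [6, 15] and adaptation in [14]. These analyses rely on the posterior being Gaussian given the hyperparameters. General results on variational posteriors [1, 24] assume that the variational family contains a good approximation of the truth, together with tempering or the existence of tests. For variational deepGPs, PAC-Bayesian bounds are given in [10], but we are not aware of contraction rates.

This leads to two questions.

1. *Does the variational method achieve what the prior promises?* The exact posterior is non-Gaussian and strongly dependent across layers. It is not clear that a product of sparse Gaussian laws can reach its rate.
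2. *Can the reported uncertainty be trusted?* Mean-field approximations are known to understate variances.

Our contributions are the following.

1. We prove that prior mass alone gives the rate of the untempered variational posterior (Theorem 1). The key step turns any prior mass bound $e^{-N}$ into a mean-field approximation with about $N$ inducing points (Theorem 4). No smoothness or structure of the regression function is used.
2. We prove near-minimax adaptation over compositional classes in every architecture large enough to contain the true one (Theorem 2). The number of inducing points selected is of the smallest possible order (Theorem 3).
3. We bound the variational variance from below, and deduce adaptive coverage of inflated credible balls for typical compositional functions (Theorem 3).

All rates are up to logarithmic factors. Section 2 describes the method, Sections 3 and 4 state the results, and Section 5 discusses them. Proofs are in Section 6, except for the key step, which occupies Section 7. Auxiliary lemmas are proved in the appendix.

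*Notation.* We set $\ell=\log n$, $I=[-1,1]$ and $\Psi(t)=(t\wedge1)\vee(-1)$. We write $x\preceq y$ if $x\le\ell^Cy$ for all large $n$, and $x\approx y$ if $x\preceq y\preceq x$. Constants $c,C>0$ may change from line to line. They depend only on quantities declared fixed, and never on $f_0$. The Euclidean norm is $|\cdot|$. Inside $|\cdot|$ or $\langle\cdot,\cdot\rangle$, a function stands for the vector of its values at the design points. We write $Qh$ for $\int h\,dQ$. Throughout, $n$ is large enough.

## 2. The variational deep GP

We observe
$$Y_i=f_0(X_i)+\omega_i,\qquad i=1,\dots,n.$$
The $X_i$ are i.i.d. with an arbitrary law $\mu$ on $I^d$, and the $\omega_i$ are independent $\mathcal N(0,\sigma_0^2)$ errors. The level $\sigma_0>0$ is fixed and unknown, and $\|f_0\|_\infty\le1$. The norm of $L^2(\mu)$ is denoted by $\|\cdot\|$.

### 2.1. Structural assumptions

Let $\mathcal F$ be the class of compositions $h_{q_0}\circ\dots\circ h_0$, where $h_i:I^{d_i}\to I^{d_{i+1}}$, $d_0=d$ and $d_{q_0+1}=1$. Each coordinate of $h_i$ depends on at most $t_i\ge1$ variables and has $\mathcal C^{\beta_i}$ norm at most $K$. As in [7], this norm is the maximum of the sup-norms of the derivatives of order less than $\beta_i$ and of the Hölder constants of the highest ones. All parameters except possibly $d$ are fixed. Put
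$$\alpha_i=\prod_{l>i}(\beta_l\wedge1),\qquad \gamma=\max_i\frac{t_i}{\alpha_i\beta_i},\qquad \varepsilon_n^*=n^{-1/(2+\gamma)}.$$
Up to logarithms, $\varepsilon_n^*$ is the minimax rate when $t_i\le\min(d_0,\dots,d_i)$, $K$ is large, and $\mu$ has a density bounded above and below [18].

### 2.2. The prior mass condition

Let $W$ be the centred Gaussian process with covariance $e^{-|y-y'|^2}$. For a vector $A$ of inverse lengthscales, write $Az=(A_kz_k)_k$. Fix a number of layers and their widths. Let $\Pi_A$ be the law of the composition whose coordinate functions, called *units*, are $z\mapsto\Psi(W_u(A_uz))$, with independent copies $W_u$ of $W$. This is the prior of [7] given its lengthscales. For a fixed $B>0$, consider the condition
$$\Pi_A\big(\|f-f_0\|\le\varepsilon_n\big)\ge e^{-n\varepsilon_n^2}\quad\text{for some $A$ with entries in }[0,n^B].\tag{PM}$$
It holds as soon as the same bound holds for a mixture over $A$, under any hyperprior restricted to this range.

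### 2.3. The variational posterior

Fix $a\ge3$ and suppose $\log d\le\ell^a$. The fitted model has $q\le\ell^a$ fully connected hidden layers of width $w\le\ell^a$, followed by one output unit. Its units are
$$g_u(z)=s_uW_u(A_uz),\qquad s_u>0,\quad A_u\ge0,$$
without truncation. We write $\vartheta=(s_u,A_u)_u$ and denote the law of the composition by $\Pi^\vartheta$.

As in implementations, a small jitter is added to kernel matrices. We take it to be $\iota=e^{-\ell^2}$. In the first layer, we require the entries of $A_u$ to be at most $1/\iota$, and at most $\ell^a$ of them to be nonzero. The latter requirement is void for fixed $d$. There is no other restriction on $\vartheta$, and no hyperprior.

Each unit has its own inducing inputs $z_1,\dots,z_m$, with $m\ge0$. Dropping the index $u$, set $y_j=Az_j$ and $U_j=W(y_j)+\sqrt\iota\,\xi_j'$, with independent standard normal $\xi'_j$. Let $\mathbf K$ be the prior covariance matrix of $U$, and put
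$$\phi(y)=\mathbf K^{-1/2}\big(e^{-|y-y_j|^2}\big)_{j\le m}.$$
The variational law gives $\zeta=\mathbf K^{-1/2}U$ the distribution $\mathcal N(b,S)$ and keeps the prior conditional law of $W$ given $U$. Under it, $W(y)$ has mean and variance
$$\eta(y)=\phi(y)^Tb,\qquad v(y)=1-|\phi(y)|^2+\phi(y)^TS\phi(y).\tag{1}$$

Let $Q$ be the product of these laws over the units, and let $m(Q)$ be the total number of inducing points. With $\psi(\lambda)=\lambda-1-\log\lambda$, set
$$\mathrm{KL}(Q)=\frac12\sum_u\big\{|b_u|^2+\operatorname{tr}\psi(S_u)\big\},\qquad \mathrm{RSS}(Q)=Q|Y-f|^2.$$
The evidence lower bound (ELBO) of [17], for zero mean functions, is
$$\mathcal L(Q,\sigma)=-\frac n2\log(2\pi\sigma^2)-\frac{\mathrm{RSS}(Q)}{2\sigma^2}-\mathrm{KL}(Q).$$
We let $(\hat Q,\hat\sigma)$ be any pair that maximises
$$\mathcal L(Q,\sigma)-\kappa\,m(Q)\qquad\text{over }m(Q)\le M,\ \sigma\in[1/n,n],\tag{2}$$
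to within $1$. The maximisation is over hyperparameters, inducing inputs and variational parameters. We study two versions.

- The *adaptive* version has $M=n$ and any fixed $\kappa>0$.
- The *fixed-budget* version has $\kappa=0$ and $1\le M\le n$.

In both, $\hat Q$ maximises the ordinary ELBO, to within $1$, among laws with the same number of inducing points. A prior penalising that number was proposed in [20].

Our loss and the reported uncertainty are
$$\mathcal R(Q)=Q\|\Psi\circ f-f_0\|^2,\qquad \hat r^2=\frac1n\sum_{i=1}^n\operatorname{Var}_{\hat Q}f(X_i).$$
Thus $\Psi$ is used only at prediction. A bound on $\mathcal R(\hat Q)$ gives contraction of $\hat Q$ by Markov's inequality. It also bounds the squared error of $\hat f=\hat Q[\Psi\circ f]$.

## 3. Main results I: contraction under prior mass alone

**Theorem 1.** *Let $d$ be fixed, $q\ge\ell^3$, $w\ge\ell^2$ and $n^{-1/2}\le\varepsilon_n\le1$. Uniformly over all $\mu$ and $f_0$ that satisfy (PM), the adaptive variational posterior satisfies, with probability tending to one,*
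$$\mathcal R(\hat Q)\preceq\varepsilon_n^2,\qquad m(\hat Q)\preceq n\varepsilon_n^2.$$

The procedure uses neither $\varepsilon_n$ nor the architecture and lengthscales in (PM). No entropy, testing or variational approximation condition has to be checked.

Existing prior mass bounds therefore become guarantees for the variational method. Condition (PM) is established for compositions in the proof of [7, Theorem 3], for anisotropic Hölder functions in [4], and for designs on a submanifold in [23]. Under the conditions of these papers, the single procedure (2) attains all their rates up to logarithms.

The proof rests on the following observation. The prior conditioned on a ball around $f_0$ has relative entropy about $n\varepsilon_n^2$. We repeatedly look for an input at which the conditioned and unconditioned networks behave differently, and reveal all hidden values at that input. Each step uses a constant amount of relative entropy, so the search soon ends. The unconditioned prior, given the revealed values, is a product of sparse Gaussian laws, and at every input it is then accurate with probability at least $3/4$. A median of independent copies removes the remaining failures. This last step is the reason for the polylogarithmic architecture.

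## 4. Main results II: compositional structures

### 4.1. Adaptation in a fixed architecture

**Theorem 2.** *Suppose $q\ge q_0$ and $w\ge d_i$ for $1\le i\le q_0$. Uniformly over $\mu$ and $f_0\in\mathcal F$, with probability tending to one:*

*(i) the adaptive version satisfies $\mathcal R(\hat Q)\preceq\varepsilon_n^{*2}$ and $m(\hat Q)\preceq n\varepsilon_n^{*2}=n^{\gamma/(2+\gamma)}$;*

*(ii) the fixed-budget version satisfies $\mathcal R(\hat Q)\preceq M^{-2/\gamma}+M/n$.*

Here $q$ and $w$ may be constants, and $d$ may grow polynomially with $n$. The number of inducing points is governed by the effective exponent $\gamma$.

### 4.2. Sharpness and uncertainty quantification

Confidence balls cannot be both honest and adaptive over a wide range of smoothness classes [16], so some functions must be excluded. Call a probability measure $\nu$ on $\mathcal F$ *diffuse* if, for some $c_\nu$ and all small $\delta$,
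$$\sup_{g\in L^2(\mu)}\nu\big(f:\|f-g\|\le\delta\big)\le\exp\big\{-\delta^{-\gamma}/\log^{c_\nu}(1/\delta)\big\}.$$
Such measures exist if $K\ge2$, $t_i\le\min(d_0,\dots,d_i)$ for all $i$, and $\mu$ has a density bounded below (Appendix C).

**Theorem 3.** *In the setting of Theorem 2, fix $d$, $\mu$ and a diffuse $\nu$. There are sets $\mathcal E_n$ with $\nu(\mathcal E_n)\le e^{-n^c}$ such that the following hold with probability tending to one, uniformly over $f_0\in\mathcal F\setminus\mathcal E_n$.*

*(i) For the adaptive version, and for the fixed-budget version with $M\approx n\varepsilon_n^{*2}$,*
$$\mathcal R(\hat Q)\approx\hat r^2\approx\varepsilon_n^{*2},\qquad m(\hat Q)\approx n\varepsilon_n^{*2}.$$

*(ii) For the fixed-budget version with $n^{c_0}\le M\le n\varepsilon_n^{*2}$, where $c_0>0$ is fixed, $\mathcal R(\hat Q)\approx M^{-2/\gamma}$.*

Take any $L_n=n^{o(1)}$ that grows faster than every power of $\ell$. By (i), the ball
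$$\{f:\|f-\hat f\|\le L_n\hat r\}$$
contains $f_0$ and has radius $\varepsilon_n^*n^{o(1)}$, with probability tending to one. The variational probability that it contains $\Psi\circ f$ also tends to one. By the Borel–Cantelli lemma, this holds for $\nu$-almost every $f_0$. In the adaptive version, the ball is built without knowledge of $\mathcal F$ or $\nu$.

Part (ii) shows that a polynomially smaller number of inducing points gives a polynomially slower rate, even when their positions and all hyperparameters are optimised.

## 5. Discussion and open questions

*The untempered likelihood.* The ELBO cannot exceed the log-likelihood of the truth by more than a polylogarithmic amount (Lemma 2). This is why any positive price controls the number of inducing points, which then plays the role of a sieve. We do not know whether the predictive mean adapts when $\kappa=0$ and $M$ is much too large. Our results concern $\hat Q$, and do not decide the conjecture of [7] on the exact untempered posterior.

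*Architecture and logarithms.* We have not optimised logarithmic exponents. It is open whether Theorem 1 holds without enlarging the architecture.

*Implementation.* The results are statistical, and we do not claim that gradient methods solve (2). The upper bounds on the loss only use that the objective at $\hat Q$ is nearly as large as at one good candidate. The lower bound on the variance uses one further comparison, with an explicit perturbation of $\hat Q$.

## 6. Proof of the main results

*Preliminaries.* Under $Q$ the units are independent, and each is evaluated once in computing $f(x)$. So $f(x)$ has the law of the output $F_Q(x,\xi)$ of the recursion
$$h_u=s_u\big\{\eta_u(A_uz)+v_u(A_uz)^{1/2}\xi_u\big\}.\tag{3}$$
Here $z$ is the output of the preceding layer ($z=x$ in the first one), and the $\xi_u$ are independent standard normal variables. Set
$$D(Q,Q')^2=\sup_xE\{F_Q(x,\xi)-F_{Q'}(x,\xi)\}^2.$$

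Since $\phi(y)$ is the prior covariance of $W(y)$ with a standard normal vector, $|\phi|\le1$ and $\phi$ is $\sqrt2$-Lipschitz. The covariance of $W$ under $Q$ is at most $1\vee\|S\|_{op}$ times its prior covariance. Hence
$$|\eta|\le|b|,\quad \operatorname{Lip}(\eta)\le\sqrt2|b|,\quad v\le1\vee\|S\|_{op},\quad \operatorname{Lip}(v^{1/2})^2\le2(1\vee\|S\|_{op}).\tag{4}$$
For $1\le m\le n$ and any $c\in\mathbb R^m$, the prior variance of $W(y)-c^TU$ is at least $(1-|c|_1)_+^2+\iota|c|_1^2/m\ge\iota/(m+\iota)$. Thus, for all $m\le n$,
$$v\ge1-|\phi|^2\ge\iota^2.\tag{5}$$

Call $Q$ *regular* if $m(Q)\le n$, $\mathrm{KL}(Q)\le n^2$, and the output amplitude is at most $\iota^{-2}$. In that case $|b_u|\le2n$, $\|S_u\|_{op}\le5n^2$, and $F_Q(x,\xi)$ has $L^4$ norm at most $\iota^{-3}$.

Let $Q_\zeta$ be $Q$ conditioned on the vector $\zeta$ of all whitened inducing variables. It is given by (1) with $b=\zeta$ and $S=0$. For regular $Q$, we have $Q(|\zeta|>n^3)\le e^{-n}$. The next lemma is proved in Appendix A.

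**Lemma 1.** *(i) There is a set $\Theta$ with $\log|\Theta|\preceq1$ such that, for every regular $Q$, some $Q^\circ$ with hyperparameters in $\Theta$ has $D(Q,Q^\circ)\le\iota^4$ and $\mathrm{KL}(Q^\circ)\le\mathrm{KL}(Q)$.*

*(ii) For $m\le n$, there is a set $\mathcal N_m$ of laws with $\log|\mathcal N_m|\preceq m+1$ such that $D(Q_\zeta,\mathcal N_m)\le\iota^4$ whenever $Q$ is regular, $m(Q)\le m$ and $|\zeta|\le n^3$.*

Let $\mathcal L_0=-\frac n2\log(2\pi\sigma_0^2)-|\omega|^2/(2\sigma_0^2)$ be the log-likelihood of the truth.

**Lemma 2.** *There is $\Lambda\preceq1$ such that, with probability at least $1-C/n$, the following hold for all $m\le n$, all regular $Q,Q'$ with at most $m$ inducing points, all $\sigma\in[1/n,n]$ and all $g\in\mathbb R^n$:*
$$\mathcal L(Q,\sigma)\le\mathcal L_0+\Lambda,\tag{6}$$
$$|\langle\omega,Qf-Q'f\rangle|\le\sqrt{\Lambda(m+1)}\,\big\{(Q|f-g|^2)^{1/2}+(Q'|f-g|^2)^{1/2}+1\big\},\tag{7}$$
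$$n\mathcal R(Q)\le2Q|f-f_0|^2+\Lambda(m+1).\tag{8}$$
*In (7), $Q'$ may also be the point mass at $f_0$.*

*Proof.* We may assume $|\omega|\le n$. For given $(\vartheta,\sigma)$, Jensen's inequality bounds the ELBO by the log marginal likelihood under $\Pi^\vartheta$. The ratio of this marginal likelihood to $e^{\mathcal L_0}$ has expectation one. Markov's inequality and a union bound give (6) for $\vartheta\in\Theta$ and $\sigma$ in a grid of mesh $\iota^8$. For regular $Q$, we have $\mathrm{RSS}(Q)\le\iota^{-7}$, and passing to $Q^\circ$ changes $\mathrm{RSS}^{1/2}$ by at most $\sqrt n\,\iota^4$. So this passage and the rounding of $\sigma$ lower the ELBO by at most $1$. This proves (6).

Given the design, Gaussian tails and a union bound yield
$$|\langle\omega,Pf-P'f\rangle|\le\sqrt{\Lambda(m+1)}\,|Pf-P'f|$$
for all $m$ and all $P,P'\in\mathcal N_m\cup\{\delta_{f_0}\}$. By Lemma 1(ii), this extends to $Q_\zeta$ and $Q'_{\zeta'}$ with an additive error $o(1)$ when $|\zeta|,|\zeta'|\le n^3$. We integrate over $\zeta,\zeta'$ and use the triangle and Jensen inequalities to get (7). Larger values of $\zeta,\zeta'$ contribute $o(1)$ by the $L^4$ bound.

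For $P\in\mathcal N_m$, the function $T(x)=P(\Psi(f(x))-f_0(x))^2$ takes values in $[0,4]$. Hence $Ee^{-T(X_1)/4}\le e^{-\mathcal R(P)/8}$, and $n\mathcal R(P)\le2\sum_iT(X_i)+8t$ with probability at least $1-e^{-t}$. The same union bound, approximation and integration give (8). ∎

### 6.1. An oracle inequality and a variance bound

**Proposition 1.** *Let $1\le N\le n/\ell^2$. Suppose that a deterministic $Q^*$ with $m(Q^*)\le M$ satisfies*
$$nQ^*\|f-f_0\|^2+\mathrm{KL}(Q^*)+\kappa\,m(Q^*)\le N.$$
*Put $\bar N=N$ if $\kappa>0$, and $\bar N=N+M$ if $\kappa=0$. With probability at least $1-C/\ell$, the law $\hat Q$ is regular and*
$$m(\hat Q)+\hat Q|f-f_0|^2+n\mathcal R(\hat Q)\preceq\bar N.\tag{9}$$
*If moreover $\bar N\le n^{1-c}$, then on the same event*
$$\mathrm{KL}(\hat Q)^2\preceq\bar N\,(1+n\hat r^2).\tag{10}$$

*Proof of (9).* For every $Q$,
$$\mathrm{RSS}(Q)-|\omega|^2=Q|f-f_0|^2-2\langle\omega,Qf-f_0\rangle.\tag{11}$$
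For $Q=Q^*$, the expected absolute value of this quantity is at most $CN$. By Markov's inequality, with probability at least $1-C/\ell$,
$$\mathcal L(\hat Q,\hat\sigma)-\kappa\,m(\hat Q)\ge\mathcal L_0-2\ell N.\tag{12}$$
Let $\chi=|\omega|^2/(n\sigma_0^2)$. By Chebyshev's inequality, we may also assume $n\psi(\chi)/2\le\ell$. We work on these events and that of Lemma 2.

The right side of (12) is at least $-Cn$. As $\hat\sigma\in[1/n,n]$, this gives $\mathrm{KL}(\hat Q)\le n^2$ and $\mathrm{RSS}(\hat Q)\le n^4$. By (5), the output amplitude $s$ satisfies $ns^2\iota^2\le\mathrm{RSS}(\hat Q)$, so $s\le n^2/\iota$. Thus $\hat Q$ is regular. If $\kappa>0$, then (6) and (12) give $m(\hat Q)\preceq N$. If $\kappa=0$, then $m(\hat Q)\le M$.

Optimising over the variance gives
$$\mathcal L(Q,\sigma)\le-\frac n2\log\big(2\pi e\,\mathrm{RSS}(Q)/n\big)-\mathrm{KL}(Q),\tag{13}$$
with equality at $\sigma^2=\mathrm{RSS}(Q)/n$. Also $\mathcal L_0=-\frac n2\log(2\pi e|\omega|^2/n)-n\psi(\chi)/2$. So (12) implies
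$$\frac n2\log\frac{\mathrm{RSS}(\hat Q)}{|\omega|^2}\le3\ell N,$$
and hence $\mathrm{RSS}(\hat Q)-|\omega|^2\le C\ell N$. Put $R=\hat Q|f-f_0|^2$. By (11) and (7),
$$R\le C\ell N+2\sqrt{\Lambda(m(\hat Q)+1)}\,(\sqrt R+1).$$
Therefore $R\preceq\bar N$, and (8) completes the proof of (9).

*Proof of (10).* Set $\theta=\ell^{-2a-7}$. We define $Q'$ from $\hat Q$ by keeping the lengthscales and inducing inputs and, in every unit, setting
$$s'=s(1-\theta)^{-1/2},\qquad b'=b(1-\theta)^{1/2}.$$
We also replace each eigenvalue $\lambda$ of $S$ by $\lambda^{1-\theta}$ if $\lambda\ge\iota^9$, and by $\iota^3$ otherwise.

The function $t\mapsto\psi(e^t)$ is convex and vanishes at zero, so $\psi(\lambda^{1-\theta})\le(1-\theta)\psi(\lambda)$. For $\lambda<\iota^9$, we have $\psi(\iota^3)\le\psi(\lambda)/2$. It follows that $Q'$ is regular and
$$\mathrm{KL}(Q')\le(1-\theta)\mathrm{KL}(\hat Q).\tag{14}$$

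In (3), the conditional mean of each unit given the preceding layer is unchanged. By (1) and (5), its conditional variance is multiplied by $1+O(\theta\ell^2)$. Fix $x$, and compare the joint densities of $(h_u)_u$ under $Q'$ and $\hat Q$. On the event that the variables $\xi_u$ of $Q'$ are all bounded by $\ell^2$, the log-ratio is $O(\ell^{2a}\theta\ell^6)=o(1)$. The complement has probability at most $e^{-\ell^4/3}$ and is negligible by the $L^4$ bound. With $\bar f=\hat Qf$ and $V=n\hat r^2$, we obtain
$$V':=Q'|f-\bar f|^2\le2V+1.$$

Now
$$\mathrm{RSS}(Q')-\mathrm{RSS}(\hat Q)=V'-V-2\langle\omega+f_0-\bar f,\;Q'f-\bar f\rangle.$$
Both $V$ and $|f_0-\bar f|^2$ are at most $R\preceq\bar N$. The Cauchy–Schwarz inequality and (7) with $g=\bar f$ therefore give
$$|\mathrm{RSS}(Q')-\mathrm{RSS}(\hat Q)|\preceq\sqrt{\bar N(1+V)}.$$
Together with (7) and (11), this shows that both sums of squares equal $n\sigma_0^2(1+o(1))$. Hence $Q'$, with variance $\mathrm{RSS}(Q')/n$, is a competitor in (2), and it has the same number of inducing points as $\hat Q$. By (13), (14) and near-optimality,
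$$\theta\,\mathrm{KL}(\hat Q)\le1+\frac n2\log\frac{\mathrm{RSS}(Q')}{\mathrm{RSS}(\hat Q)}\preceq\sqrt{\bar N(1+V)}.\qquad∎$$

### 6.2. Proof of Theorem 1

Theorem 4 in Section 7 provides $Q^*$ for some $N\preceq n\varepsilon_n^2$. If $N\le n/\ell^2$, then $m(Q^*)\le n$ and Proposition 1 applies. Otherwise $\varepsilon_n^2\succeq1$, and the claims follow from $\mathcal R\le4$ and $m(\hat Q)\le n$. ∎

### 6.3. Proof of Theorem 2

We say that a network *computes* a map to a given accuracy if the recursion (3) does so on the event $\max_u|\xi_u|\le\ell$. The complement of this event has probability smaller than any power of $1/n$. The next lemma is proved in Appendix B.

**Lemma 3.** *Fix $B'>0$.*

*(i) Let $h$ have compact support in $\mathbb R^t$, with fixed bounds on $t$, the support and the $\mathcal C^\beta$ norm. For every integer $1\le\tau\le2n$, one unit computes $h$ on $[-2,2]^t$ to accuracy $C\tau^{-\beta}$, with $m+\mathrm{KL}\preceq\tau^t$.*

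*(ii) On $[-2n,2n]$, one unit computes the identity to accuracy $n^{-B'}$. For arguments in this interval, networks of depth $O(\ell)$ and width $O(1)$ compute $\Psi$ and $(t,t')\mapsto(t\wedge t',t\vee t')$ to the same accuracy. In each case $m+\mathrm{KL}\preceq1$.*

*All these units have $s\le n^C$, $|b|\le1$, $v\le1$ and inverse lengthscales at most $2n$.*

Let $\varepsilon_n^*\le\delta\le\delta_0$, with $\delta_0$ a small constant. Extend each coordinate of $h_i$, as a function of its active variables, to a compactly supported function with Hölder norm at most $CK$. Apply Lemma 3(i) with $\tau_i=\lceil\delta^{-1/(\alpha_i\beta_i)}\rceil$, giving inactive variables inverse lengthscale zero. Unused units get no inducing points, and surplus layers compute the identity. The resulting $Q^*$ has
$$m(Q^*)+\mathrm{KL}(Q^*)\preceq\delta^{-\gamma}.$$

Let $\Delta_i$ be the maximal error in the input of layer $i$. Then $\Delta_0=0$ and, as long as $\Delta_i\le1$,
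$$\Delta_{i+1}\le C\Delta_i^{\beta_i\wedge1}+C\delta^{1/\alpha_i}.$$
Since $\alpha_{i-1}=\alpha_i(\beta_i\wedge1)$, induction gives $\Delta_{i+1}\le C\delta^{1/\alpha_i}$. The output has polynomially bounded fourth moment, so $Q^*\|f-f_0\|^2\le C\delta^2$.

Proposition 1 now applies with $N\preceq n\delta^2$. For (i), take $\delta=\varepsilon_n^*$. For (ii), take $\delta=\varepsilon_n^*\vee\ell^CM^{-1/\gamma}$, with $C$ large enough that $m(Q^*)\le M$, and note that $\varepsilon_n^{*2}\le M^{-2/\gamma}+M/n$. If this choice gives $\delta>\delta_0$ or $N>n/\ell^2$, then (ii) follows from $\mathcal R\le4$. ∎

### 6.4. Proof of Theorem 3

**Lemma 4.** *Let $\nu$ be diffuse and $1/n\le\delta\le n^{-c}$. For $f_0$ outside a set of $\nu$-measure at most $e^{-n^{c'}}$, every regular $Q$ with $\mathcal R(Q)\le\delta^2$ satisfies*
$$\mathrm{KL}(Q)\wedge m(Q)\succeq\delta^{-\gamma}.$$
*The logarithmic exponent does not depend on $\delta$.*

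*Proof.* Every ball of radius $3\delta$ has $\nu$-mass at most $e^{-H}$, for some $H\approx\delta^{-\gamma}$. Let $B_{f_0}=\{f:\|\Psi\circ f-f_0\|\le3\delta\}$. By Fubini's theorem, $\int\Pi^\vartheta(B_{f_0})\,d\nu(f_0)\le e^{-H}$. So, outside a set of measure at most $4|\Theta|e^{-3H/4}$,
$$\max_{\vartheta\in\Theta}\Pi^\vartheta(B_{f_0})\le e^{-H/4}/4.$$
If $\mathcal R(Q)\le\delta^2$, then $\mathcal R(Q^\circ)\le4\delta^2$, and hence $Q^\circ(B_{f_0})\ge1/2$. The data processing inequality gives
$$\mathrm{KL}(Q)\ge\mathrm{KL}(Q^\circ)\ge\tfrac12\log(4e^{H/4})-\log2=H/8.$$

Next, some $\zeta$ with $|\zeta|\le n^3$ has $\mathcal R(Q_\zeta)\le2\delta^2$. If $m(Q)\le m$, it follows that $f_0$ is within $2\delta$ of $P[\Psi\circ f]$ for some $P\in\mathcal N_m$. The set of such $f_0$ has measure at most $|\mathcal N_m|e^{-H}$. This is at most $e^{-H/2}$ for $m=\lfloor H/\ell^C\rfloor\wedge n$ and $C$ large. ∎

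In both cases of (i), the proof of Theorem 2 gives Proposition 1 with $\bar N\preceq n\varepsilon_n^{*2}$. This yields all the upper bounds, since $n\hat r^2\le\hat Q|f-f_0|^2$. Lemma 4 with $\delta=\ell^C\varepsilon_n^*$ then gives $\mathrm{KL}(\hat Q)\wedge m(\hat Q)\succeq n\varepsilon_n^{*2}$, and (10) gives $\hat r^2\succeq\varepsilon_n^{*2}$.

Now apply Lemma 4 with $\delta=\varepsilon_n^*/\ell^{C'}$. For $C'$ large, $\mathcal R(\hat Q)\le\delta^2$ would contradict the upper bound on $m(\hat Q)$. This completes (i). The same argument with $\delta=M^{-1/\gamma}/\ell^{C'}$ gives the lower bound in (ii), and the upper bound is Theorem 2(ii). ∎

## 7. From prior mass to inducing points

**Theorem 4.** *Under the assumptions of Theorem 1, there is a variational law $Q^*$ with*
$$Q^*\|f-f_0\|^2\le C\varepsilon_n^2,\qquad \mathrm{KL}(Q^*)+m(Q^*)\preceq n\varepsilon_n^2.$$

Spending a relative entropy budget through the chain rule is a classical device. It appears in Barron's work on Bayesian prediction [3] and in the pinning lemma [13], and presampling in cryptography [21] is closely related. Here it selects the inducing points in all layers at once.

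*Proof.* Put $N=n\varepsilon_n^2\in[1,n]$, and let $A$ be as in (PM). Let $\mathcal B$ be the event that $\|f-f_0\|\le\varepsilon_n$ and that each $W_u$ is $n$-Lipschitz on the cube $\{|y|_\infty\le n^B\}$. Apply Gaussian concentration to $\nabla W_u$ on each unit cube. This shows that the second requirement fails with probability at most $n^Ce^{-cn^2}$. So $\mathcal B$ has prior probability at least $e^{-2N}$.

*Step 1: probes.* A *probe* at $x$ runs the network with fresh noise. A unit with input $z$ records $U=W_u(A_uz)+\sqrt\iota\,\xi'$ and passes on $\Psi(U)$. Let $\mathbb P$ be the joint law of the processes and of the noise in all probes, and let $\mathbb P^{\mathcal B}=\mathbb P(\cdot\mid\mathcal B)$.

Let $H$ be a history of adaptively chosen probes. Every evaluation point is a function of earlier records, so the likelihood of $H$ factorises over the units. Under $\mathbb P(\cdot\mid H)$, the $W_u$ are therefore independent. Each is the Gaussian process conditioned on its own vector of records $U_u$ at the recorded inputs. This is the law (1) with $b_u=\mathbf K_u^{-1/2}U_u$ and $S_u=0$.

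*Step 2: greedy selection.* Let $\mathcal X$ be a finite ordered grid of mesh $\iota$ in $I^d$. Let $k(H,x)$ be the relative entropy of the law of a new probe at $x$ under $\mathbb P^{\mathcal B}(\cdot\mid H)$ with respect to its law under $\mathbb P(\cdot\mid H)$. While some $x\in\mathcal X$ has $k(H,x)>1/50$, probe the first such point. Let $T$ be the number of probes made, and put $J=\lceil1000N\rceil$. The chain rule and data processing give
$$\frac1{50}\,E^{\mathcal B}(T\wedge J)\le-\log\mathbb P(\mathcal B)\le2N.$$
Hence $\mathbb P^{\mathcal B}(T\ge J)\le1/10$.

At time $T\wedge J$, the quantity $\Sigma=\sum_u|b_u|^2$ is the sum of the squared standardised innovations of the records. Under $\mathbb P$, these innovations are independent standard normal variables. If $u_0$ is the number of units of $\Pi_A$, it follows that $Ee^{\Sigma/4}\le2^{Ju_0/2}$. For $C$ large,
$$\mathbb P^{\mathcal B}(\Sigma>CN)\le e^{2N}\,2^{Ju_0/2}\,e^{-CN/4}\le1/10.$$
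We can thus fix a history $H$ with fewer than $J$ probes, with $\Sigma\le CN$, and with $k(H,x)\le1/50$ for *every* $x\in\mathcal X$.

*Step 3: accuracy at every input.* Define
$$\Delta(x)^2=E^{\mathcal B}\big[(f(x)-f_0(x))^2\mid H\big].$$
By the definition of $\mathcal B$, we have $\|\Delta\|\le\varepsilon_n$.

Fix $x\in I^d$, and let $O$ be the output of a new probe at the nearest grid point. On $\mathcal B$, all layers are $n^C$-Lipschitz and their number is fixed. So $|O-f(x)|\le1/n$ with $\mathbb P^{\mathcal B}(\cdot\mid H)$-probability at least $0.99$. By Markov's inequality, $|f(x)-f_0(x)|\le10\Delta(x)$ also has probability at least $0.99$. By Pinsker's inequality, the two laws of the probe differ by at most $0.1$ in total variation. Therefore
$$\mathbb P\big(|O-f_0(x)|\le10\Delta(x)+1/n\mid H\big)\ge0.88.\tag{15}$$

*Step 4: a variational network.* For each unit of $\Pi_A$, take the variational unit with amplitude one, inverse lengthscales $A_u$, the recorded inputs as inducing inputs, the vector $b_u$ above, and $S_u=\iota I$. Follow it by the network for $\Psi$ from Lemma 3(ii). Altogether this network has $m+\mathrm{KL}\preceq N$.

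Under $\mathbb P(\cdot\mid H)$, a record has conditional mean $\eta_u$ and conditional variance $1-|\phi_u|^2+\iota$, which is within $\iota$ of $v_u$. Generate the probe and the variational network from the same variables $\xi_u$. On the event $\max_u|\xi_u|\le\ell$, the bounds (4) show that the units before each $\Psi$ are bounded by $n$ and are $n^C$-Lipschitz. For $B'$ large, the two outputs then differ by at most $1/n$. By (15), the variational network at $x$ is within $10\Delta(x)+2/n$ of $f_0(x)$ with probability at least $3/4$.

*Step 5: the median.* Let $r$ be the smallest odd integer exceeding $16\ell$. Place $r$ copies of this network side by side. They are independent because the variational law is a product. Sort their outputs by $r$ rounds of odd–even transposition sort, using Lemma 3(ii), and keep the middle one. This takes width $O(\ell)$ and depth $O(\ell^2)$. Fill the remaining layers with identities, give unused units no inducing points, and call the result $Q^*$. Then $m(Q^*)+\mathrm{KL}(Q^*)\preceq N$.

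Exact comparisons are 1-Lipschitz for the maximum norm, so the errors of successive rounds only add up. On the event $\max_u|\xi_u|\le\ell$, the output thus lies in $[-2,2]$ and is within $1/n$ of the median of the copies. By Hoeffding's inequality, this median is within $10\Delta(x)+2/n$ of $f_0(x)$, except with probability $e^{-r/8}\le n^{-2}$. The event $\max_u|\xi_u|>\ell$ is negligible, as the output has polynomially bounded fourth moment. Hence
$$Q^*(f(x)-f_0(x))^2\le200\,\Delta(x)^2+C/n^2.$$
Integration with respect to $\mu$ concludes the proof. ∎

## Appendix A. Proof of Lemma 1

We treat $Q$ and $Q_\zeta$ together, using only $|b_u|,\|S_u\|_{op}\le n^3$ and the bound on the output amplitude. The $L^4$ norm of the output is still at most $\iota^{-3}$. So an event of probability $\iota^{32}$ contributes at most $2\iota^5$ to $D$, and we may assume $\max_u|\xi_u|\le n$.

Each hidden amplitude can be absorbed into the lengthscales and inducing inputs of the next layer. This changes neither the output nor $\mathrm{KL}$, so we take hidden amplitudes equal to one.

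*Large inverse lengthscales.* Suppose a unit $u$ has $A_{uk}>\iota^{-40}$. It is then not in the first layer. By (5), the $k$th coordinate of its argument $A_uz$ is conditionally Gaussian with standard deviation at least $\iota^{-39}$. Except with probability $n\iota^{38}$, this argument is at distance more than $1/\iota$ from all the points $y_j$ of the unit. In that case $|\phi_u|\le\sqrt{n/\iota}\,e^{-\iota^{-2}}$, so $|h_u-s_u\xi_u|\le e^{-1/\iota}$.

Replace all such units simultaneously by units with $A_u=0$ and no inducing points, whose output is $s_u\xi_u$. This increases neither $m$ nor $\mathrm{KL}$. By (4), each remaining unit is $s_u\iota^{-41}$-Lipschitz for the maximum norm. Errors are therefore amplified by at most
$$\iota^{-41(q+2)}\le\exp(C\ell^{a+2}),\tag{16}$$
and the replacement moves the law by $O(\iota^5)$ in $D$. From now on, all inverse lengthscales are at most $\iota^{-40}$, and all arguments $A_uz$ lie in the box $\{|y|_\infty\le\iota^{-41}\}$.

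*Part (i).* Round the output amplitude and the nonzero inverse lengthscales up to multiples of $\exp(-\ell^{a+3})$. Adjust the inducing inputs so that the $y_j$ stay the same, and keep $b$ and $S$. Then $\mathrm{KL}$ is unchanged, and by (16) the law moves by $O(\iota^5)$. There are polylogarithmically many nonzero hyperparameters, each with at most $\exp(\ell^C)$ possible values. The first-layer supports can be chosen in at most $(d+1)^{w\ell^a}$ ways. This proves (i).

*Part (ii).* Here $S=0$. For each unit, one of the $n+1$ consecutive shells of width $1/\iota$ around the box contains no $y_j$. Delete the points beyond this shell, together with their entries of $b$. All kernel values across the shell are at most $e^{-\iota^{-2}}$. The map $\mathbf K\mapsto\mathbf K^{-1/2}$ is $\iota^{-3/2}$-Lipschitz on symmetric matrices with eigenvalues at least $\iota$. So the deletion changes $\eta$ and $v$ on the box by at most $e^{-1/\iota}$.

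The law is now described by the first-layer supports, the number of points in each unit, and at most $\ell^C(m+1)$ real numbers bounded by $\iota^{-42}$. By (4), (5) and (16), the output is $\exp(\ell^C)$-Lipschitz in these numbers. A grid of mesh $\exp(-\ell^{C+1})$ gives $\mathcal N_m$. ∎

## Appendix B. Proof of Lemma 3

*Functions in the RKHS.* Let $\mathbb H$ be the reproducing kernel Hilbert space of $W$ on $\mathbb R^t$, for fixed $t$, and write $k_y=e^{-|\cdot-y|^2}$. Let $\|h\|_{\mathbb H}\le s=n^C$, and consider a union of $J$ unit cubes. Place a tensor grid of $p^t$ equispaced inducing points in each cube, where $p=\lceil\ell\rceil$. Take
$$b=\mathbf K^{-1/2}(h(y_j))_j/s,\qquad S=\iota I.$$
Then $|b|\le1$, $v\le1$ and $m+\mathrm{KL}\preceq J$. The conditional variance is
$$1-|\phi(y)|^2=\min_c\Big\{\Big\|k_y-\sum_jc_jk_{y_j}\Big\|_{\mathbb H}^2+\iota|c|^2\Big\}=:P(y)^2.$$
For the minimising $c$, we have $s\eta(y)=\sum_jc_jh(y_j)$. So $|s\eta-h|\le sP$ and $v\le P^2+\iota$.

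We bound $P$ with the Lagrange weights of the cube containing $y$. In dimension one, an element of the unit ball of $\mathbb H$ has $p$th derivative at most $\sqrt{(2p)!/p!}$. Its interpolation error is therefore at most $2^p/\sqrt{p!}$, and the weights satisfy $|c|_1\le2^p$. Taking tensor products gives
$$P^2\le C\,4^p/p!+\iota\,4^{pt},$$
which is smaller than any power of $1/n$. Thus the unit computes $h$ on the cubes to any prescribed polynomial accuracy.

*Part (i).* As in [22, Lemma 4.3], convolve $h$ with $\tau^tG(\tau\,\cdot)$, where the Fourier transform of $G$ is smooth, even, compactly supported and equal to one near zero. The result $h_\tau$ satisfies $\|h_\tau-h\|_\infty\le C\tau^{-\beta}$. The function $h_\tau(\cdot/\tau)$ has spectrum in a fixed compact set and $L^2$ norm at most $C\tau^{t/2}$. Its norm in $\mathbb H$ is therefore at most $C\tau^{t/2}$. Apply the preceding construction with $A=(\tau,\dots,\tau)$ and $J=(4\tau)^t$.

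*Part (ii).* The functions $(2^{|j|}/j!)^{1/2}y^je^{-|y|^2}$, indexed by multi-indices $j$, form an orthonormal basis of $\mathbb H$. Let $\pi$ be a polynomial of fixed degree in a fixed number of variables, with polynomially bounded coefficients. Give all its variables inverse lengthscale $A=n^{-C'}$, and put $h(y)=\pi(y/A)e^{-|y|^2}$. This function has polynomially bounded norm in $\mathbb H$. For $C'$ large, $h(Az)$ approximates $\pi(z)$ on $\{|z|_\infty\le5n\}$ to any prescribed polynomial accuracy. So one unit computes $\pi$ with $m+\mathrm{KL}\preceq1$. This covers the identity.

For $|t|\le4n$, use the Newton–Schulz iteration $x_0=t/(4n)$, $x_{k+1}=(3x_k-x_k^3)/2$. It preserves the sign and the interval $I$, and $1-|x_{k+1}|\le(1-|x_k|)^{3/2}$. It follows that
$$\big||t|-tx_k\big|\le4n(2/3)^k.$$
Thus $O(\ell)$ steps give $|t|$ to the required accuracy, with the original inputs carried along by identity units. Each step is 5-Lipschitz on $[-2,2]$, so the errors of the units are amplified only polynomially. Finally, $\Psi(t)=(|t+1|-|t-1|)/2$, and the minimum and maximum of $t,t'$ are $(t+t'\mp|t-t'|)/2$. ∎

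## Appendix C. Existence of diffuse measures

We use a multiscale version of the lower bound construction in [18]. Let $i$ attain the maximum defining $\gamma$, and write $t,\alpha,\beta$ for $t_i,\alpha_i,\beta_i$. Layers before $i$ pass on the first $t$ coordinates. A layer $l>i$ applies $z\mapsto|z_1|^{\beta_l}$ if $\beta_l\le1$, and $z\mapsto z_1$ otherwise. All other coordinates are zero.

For large $j$, let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$ contained in $[0,1]^t\cap\{1/(j+1)\le z_1\le1/j\}$. Its cardinality is of order $2^{jt}/j^2$. Let $\varphi_\Gamma$ be a fixed nonnegative smooth bump, rescaled to the interior of the cube $\Gamma$. With independent fair bits $\chi_\Gamma$, let the first coordinate of $h_i$ be
$$c\sum_j2^{-j\beta}\sum_{\Gamma\in\mathcal D_j}\chi_\Gamma\varphi_\Gamma.$$
The supports are disjoint, so this function has Hölder norm at most one for small $c$. Let $\nu$ be the law of the composition, which equals $\sum_j\sum_{\Gamma\in\mathcal D_j}\chi_\Gamma(c2^{-j\beta}\varphi_\Gamma)^\alpha$.

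Each bit of level $j$ contributes at least $c'2^{-j(2\alpha\beta+t)}$ to squared distances. Take the largest $j$ with $\delta\le c''2^{-j\alpha\beta}/j$, for $c''$ small. Two such compositions in one ball of radius $\delta$ then differ in at most a quarter of the bits of level $j$. By Hoeffding's inequality, the ball has $\nu$-mass at most $e^{-|\mathcal D_j|/8}$. Since $|\mathcal D_j|\ge c\,\delta^{-\gamma}/\log^{\gamma+2}(1/\delta)$, the measure $\nu$ is diffuse with $c_\nu=\gamma+3$. ∎
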